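# Homology of the intersection of two arbitrary Schubert cells in $SL_n(\mathbb R)/B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 cohomology with compact supports of the intersection of any two real Schubert cells, for base flags in any relative position. It is the cohomology of an explicit first order differential operator on a finite-dimensional commutative $\mathbb F_2$-algebra. The proof gives an algebraic description of all Schubert-constructible complexes of $\mathbb F_2$-sheaves on the real flag manifold. As an application, the intersection of two open opposite cells is not an M-variety for any $n\ge5$.

## §1. Introduction and results

Pairwise intersections of Schubert cells carry much of the information that flag manifolds supply to representation theory. Their numbers of points over finite fields are the structure constants of the Hecke algebra, and these determine the Kazhdan–Lusztig polynomials. The cohomology of their complex points is governed by Soergel modules and is related to link homology [So, AR2, GL].

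Much less is known about the real points. B. Shapiro, M. Shapiro and A. Vainshtein [SSV1] set the goal of describing the topology of the intersection of two arbitrary cells. They began with the intersection $U^n$ of two open opposite cells, and expressed the number $\sharp_n$ of its components through a linear group action over $\mathbb F_2$. This number equals $2,6,20,52$ for $n=2,3,4,5$, and $3\cdot2^{n-1}$ for $n\ge6$ [SSV2]. Other pairs of cells and other groups are treated in [Ri, SSVZ, Z].

Beyond $H_0$, Deodhar's decomposition [D] gives Euler characteristics. For an open cell and an opposite cell, Alves and Saldanha [AS] construct a homotopy equivalent CW complex and work out small cases, but give no general formula for the boundary maps.

Here we solve the problem at the level of mod 2 cohomology groups, in all degrees and for all pairs of cells. Unless stated otherwise, coefficients are in $k=\mathbb F_2$.

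Let $\mathrm{Fl}_n$ be the manifold of complete real flags, and let $\operatorname{pos}(f,g)\in S_n$ denote the relative position of two flags. For $u,v\in S_n$ put
$$U^{u,v}_{f,g}=\{h\in \mathrm{Fl}_n:\ \operatorname{pos}(f,h)=u,\ \operatorname{pos}(g,h)=v\}.$$

Let $\mathbf i=(i_1,\dots,i_N)$ be a word in the letters $1,\dots,n-1$, which we identify with the simple transpositions. Take commuting variables $y_1,\dots,y_N,\theta_1,\dots,\theta_N$ of degree 1. Define $K_{\mathbf i}$ as the quotient of $k[y,\theta]$ by the relations
$$y_a^2=y_a\sum_{b<a,\ |i_b-i_a|=1}y_b,\qquad \theta_a^2=\theta_ay_a=0\qquad(1\le a\le N),\tag1$$
$$\sum_{a:\ i_a=j}y_a=0\qquad(1\le j\le n-1).\tag2$$
Consider the operators
$$d=\text{multiplication by }\sum_a\theta_a,\qquad \partial=\sum_a y_a^2\frac{\partial}{\partial y_a},\qquad D=d+\partial .$$
The derivation $\partial$ squares every linear form in the $y_a$, so it preserves the relations. The operators $d$ and $\partial$ commute and have square zero. Hence $D^2=0$.

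**Main Theorem.** *Let $f,g$ be arbitrary real flags, $w=\operatorname{pos}(g,f)$, and $u,v\in S_n$. Let $\mathbf i$ be a concatenation of reduced words for $u$, $v^{-1}$ and $w$. Then for all $j$*
$$H^j_c(U^{u,v}_{f,g};\mathbb F_2)\cong H^{j+l(w)}(K_{\mathbf i},D).$$

If $f$ and $g$ are transversal, or if both cells are open, then the intersection is a manifold and Poincaré duality gives its ordinary homology. For example, $U^2=\mathbb R\setminus0$ corresponds to $\mathbf i=(1,1,1)$. The graded pieces of $K_{\mathbf i}$ have dimensions $1,5,7,1$, and the cohomology is two-dimensional and lies in degree 2.

The Main Theorem is a consequence of a statement about sheaves (Theorem 3.1). *The derived category of Schubert-constructible sheaves on $\mathrm{Fl}_n$ is equivalent to the homotopy category of Soergel modules equipped with a differential that extends $x\mapsto x^2$.*

The operator $d$ alone computes the cohomology of the complex points. So $\partial$ measures the entire difference between the real and the complex answers. A real variety has the *M-property* if its real and complex points have the same total dimension of $H_c^*(\,\cdot\,;\mathbb F_2)$.

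**Corollary.** *The variety $U^{u,v}_{f,g}$ has the M-property if and only if $D$ and $d$ have equal ranks on $K_{\mathbf i}$. The variety $U^n$ does not have it for any $n\ge5$.*

The last assertion corrects a statement quoted in the introduction to [SSV1].

The main external input is the modular Koszul duality of Achar and Riche [AR2]. The additive category of real Bott–Samelson sheaves was identified by Hone [H], see Lemma 2.2. Our task is to determine the higher compositions between these sheaves. The derivation $x\mapsto x^2$ of Soergel bimodules occurs in [KR, K]. The sum $d+\partial$ was used by Qi and Sussan [QS], in odd characteristic, to categorify link invariants at roots of unity; see also [EQ]. Theorem 3.1 gives the characteristic 2 version of this structure a geometric meaning.

In §2 we reduce the Main Theorem to the construction of a certain functor. The functor is constructed in §3, which is the heart of the paper. The Corollary is proved in §4.

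## §2. Soergel modules and the first reduction

**2.1. Galleries.** Let $f_0$ be the standard flag, and let $\Omega_w=\{h:\operatorname{pos}(f_0,h)=w\}$. A *gallery* of type $\mathbf i$ is a sequence of flags $f_0,\dots,f_N$ in which $f_{a-1}$ and $f_a$ differ at most in the subspace of dimension $i_a$. It is *strict* if $f_{a-1}\ne f_a$ for all $a$, and *closed* if $f_N=f_0$.

All galleries form the Bott–Samelson manifold $Z_{\mathbf i}$, and the last flag defines a map $\pi_{\mathbf i}:Z_{\mathbf i}\to\mathrm{Fl}_n$. Strict galleries form an affine space $Z^\circ_{\mathbf i}$. Let $Y_{\mathbf i}$ be the variety of closed galleries, and put $X_{\mathbf i}=Y_{\mathbf i}\cap Z_{\mathbf i}^\circ$.

For the word in the Main Theorem,
$$X_{\mathbf i}\cong U^{u,v}_{f,g}\times\mathbb R^{l(w)}\tag3$$
as real algebraic varieties. Indeed, a strict gallery of reduced type is determined by its ends. So $X_{\mathbf i}$ consists of the pairs $(h,g')$ with $g'\in\Omega_{w^{-1}}$ and $h\in U^{u,v}_{f_0,g'}$. It remains to note that a unipotent group fixing $f_0$ acts simply transitively on $\Omega_{w^{-1}}$.

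Let $\mathcal D(\mathrm{Fl}_n)$ be the bounded derived category of complexes whose cohomology sheaves are constant of finite rank on each $\Omega_w$. All direct images are derived. Let $L_{\mathbf i}\in\mathcal D(\mathrm{Fl}_n)$ be the direct image with compact supports of the constant sheaf on $Z_{\mathbf i}^\circ$. Its stalk at $f_0$ computes $H^*_c(X_{\mathbf i})$. If $\mathbf i$ is a reduced word for $w$, then $L_{\mathbf i}=L_w$ is the constant sheaf on $\Omega_w$ extended by zero. Since the cells are contractible, the $L_w$ generate $\mathcal D(\mathrm{Fl}_n)$.

Let $R=k[x_1,\dots,x_n]$ with $\deg x_j=1$. The ring $C=H^*(\mathrm{Fl}_n)$ is the quotient of $R$ by the symmetric polynomials of positive degree. Put $\omega_j=x_1+\dots+x_j$. By the projective bundle theorem,
$$B_{\mathbf i}:=H^*(Z_{\mathbf i})=R\otimes_{R^{i_N}}\cdots R\otimes_{R^{i_1}}k,$$
where $R^s$ denotes the invariants of $s$. This ring is generated by the classes $y_a=\omega_{i_a}(f_a)+\omega_{i_a}(f_{a-1})$, subject to the first relations in (1). The class $\omega_j\in C$ acts as the left side of (2).

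A *Soergel module* is a finite direct sum of degree shifts of direct summands of the $C$-modules $B_{\mathbf i}$. By [AR1, §4], global cohomology with halved degrees is an equivalence from even parity complexes on the complex flag manifold to Soergel modules. Even parity complexes are the sums of even shifts of summands of the complex versions of $\pi_{\mathbf i*}k$.

Up to shift, the indecomposable Soergel modules $B_w$ are indexed by $S_n$, and $B_{w_0}=C$. For a reduced word $\mathbf i$ of $w$, the module $B_{\mathbf i}$ is the sum of $B_w$ and of shifts of modules $B_z$ with $z<w$. For proper subwords of $\mathbf i$ only the latter occur.

The following real analog is due to Hone [H]. We include a short proof.

**2.2. Lemma.** *On the real flag manifold, global cohomology induces isomorphisms*
$$\operatorname{Ext}^j(\pi_{\mathbf i*}k,\pi_{\mathbf i'*}k)\cong\operatorname{Hom}_C^j(B_{\mathbf i},B_{\mathbf i'}).$$

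*Proof.* The left side is the homology of $Y=Z_{\mathbf i}\times_{\mathrm{Fl}_n}Z_{\mathbf i'}$. Its map to $\operatorname{Hom}_k(B_{\mathbf i},B_{\mathbf i'})$ is the direct image $H_*(Y)\to H_*(Z_{\mathbf i}\times Z_{\mathbf i'})$, as in [CG, §8.6].

The variety $Y$ consists of closed galleries. Prescribing $\operatorname{pos}(f_0,f_a)$ for all $a$ paves it by affine spaces, since each step offers either a point or an affine line. The variety $Z_{\mathbf i}\times Z_{\mathbf i'}$ is paved as well.

For a paved variety, the closures of the cells span the Chow groups. Their fundamental classes [BH] form bases in the mod 2 homology of both the real and the complex points. So both homologies coincide with the mod 2 Chow groups, compatibly with direct images. The complex case now shows that our map is injective, and that its source has the same graded dimension as $\operatorname{Hom}_C$. Its image consists of $C$-linear maps. ∎

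Thus every Soergel module corresponds to an object of $\mathcal D(\mathrm{Fl}_n)$. We call such objects *Soergel sheaves*. The one corresponding to $B_w$ is supported on $\overline\Omega_w$ and restricts to $k$ on $\Omega_w$.

**2.3. Complexes of Soergel modules.** By a *complex* we mean a finite sum $M=\bigoplus_pM^p$ of Soergel modules with a $C$-linear differential that raises both the degree and the index $p$ by one. We call $p$ the *level*.

Let $\operatorname{Hom}^{p,j}(M,M')$ be the space of homotopy classes of chain maps raising the level by $p$ and the degree by $j$. The triangulated shift $M[1]$ lowers levels and degrees by one. The shift $M(1)$ raises levels by one and keeps degrees.

Let $\Delta_{\mathbf i}$ be the quotient of $k[y,\theta]$ by (1) alone, with the differential $d$. Then
$$\Delta_{\mathbf i}=\bigoplus_{J\subset\{1,\dots,N\}}\theta_JB_{\mathbf i\setminus J},\qquad K_{\mathbf i}=k\otimes_C\Delta_{\mathbf i},$$
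where $\theta_J=\prod_{a\in J}\theta_a$ has level $|J|$. This is the Rouquier complex [Ro]. In other words, $\Delta_{\mathbf i}=G_{i_N}\otimes_R\cdots\otimes_RG_{i_1}\otimes_Rk$, where $G_s$ is the two-term complex given by the multiplication $R\otimes_{R^s}R\to R$.

**2.4. Lemma.** *Let $\mathbf a,\mathbf b$ be words and $s$ a letter.*

(a) *The 2-moves (commutations) and 3-moves (braid relations) preserve $\Delta_{\mathbf i}$ up to homotopy equivalence. Write $\Delta_w$ for the complex of a reduced word of $w$. Then $\operatorname{Hom}^{*,*}(\Delta_w,\Delta_z)=0$ for $z<w$.*

(b) *$\operatorname{Hom}^{*,*}(\Delta_{\mathbf i},\Delta_{\mathbf i})=k\cdot\mathrm{id}$, and $\operatorname{Hom}^{*,*}(\Delta_{\mathbf as\mathbf b},\Delta_{\mathbf{ab}})=0$.*

(c) *There is an exact triangle*
$$\Delta_{\mathbf ass\mathbf b}\to\Delta_{\mathbf{ab}}[-1](-1)\to\Delta_{\mathbf as\mathbf b}\oplus\Delta_{\mathbf as\mathbf b}(-1)\to.$$

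(d) *$\operatorname{Hom}^{p,j}(\Delta_{\mathbf{ab}},\Delta_{\mathbf as\mathbf b})$ is one-dimensional for $(p,j)=(0,1),(1,1)$, and zero otherwise.*

*Proof.* By [AR2, §§2–4], the $G_s$, viewed as complexes of Borel-equivariant parity sheaves, are invertible under convolution and satisfy the braid relations. Moreover, $\Delta_w$ is the standard object attached to $\Omega_w$, and so has no morphisms to objects supported on the boundary of this cell. This gives (a).

Morphisms between equivariant parity sheaves form free $R$-modules, and $k\otimes_R-$ turns them into the nonequivariant morphisms [MR, Lemma 2.2]. By invertibility, the two equivariant Hom complexes in (b) have the cohomology of $\operatorname{Hom}(R,R)=R$ and of $\operatorname{Hom}(G_s,R)$, which is acyclic. Tensoring with $k$ gives (b).

Put $A=R\otimes_{R^s}R$. The complex $G_s\otimes G_s$ has the subcomplex $G_s[-1]$ with quotient $A\otimes G_s$. Since $R$ is free over $R^s$ on generators of degrees 0 and 1, this quotient is homotopy equivalent to $A[-1](-1)$. Combining this with the triangle $G_s\to A\to R$ gives the triangle in (c), except that its third term is an extension of the two listed summands. The extension splits by (b).

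For (d), apply $\operatorname{Hom}^{*,*}(-,\Delta_{\mathbf as\mathbf b})$ to (c) and use (b). ∎

**2.5. Twisted objects.** We use the twisted complexes of [BK], but allow them to have curvature. Consider finite sums $\mathcal X=\bigoplus_p\mathcal X^p$, where each $\mathcal X^p$ is a bounded below complex of injective sheaves representing a Soergel sheaf. Again $p$ is called the level.

Let $d_0$ be the usual differential on the graded space $\operatorname{Hom}(\mathcal X,\mathcal Y)$ of all maps. Let $F^p$ consist of the maps that raise the level by at least $p$, and whose component raising it by exactly $p$ is $d_0$-closed. This filtration is finite, and $F^pF^q\subset F^{p+q}$.

A *twisted object* is such a sum $\mathcal X$ with an endomorphism $\delta\in F^1$ of degree 1 whose *curvature* $h=d_0\delta+\delta^2$ lies in $F^3$. For a map between twisted objects put $\nabla\varphi=d_0\varphi+\delta\varphi+\varphi\delta$. Then $\nabla$ satisfies the Leibniz rule, and
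$$\nabla F^p\subset F^{p+1},\qquad\nabla^2\varphi=h\varphi+\varphi h,\qquad\nabla h=0.$$
Replacing $\delta$ by $\delta+\varepsilon$ replaces the curvature by
$$h+\nabla\varepsilon+\varepsilon^2.\tag4$$

The component of $\delta$ raising the level by one makes the global cohomology of $\bigoplus\mathcal X^p$ a complex in the sense of 2.3. We call it the *leading complex* $\overline{\mathcal X}$.

A twisted object is *flat* if $h=0$. In this case adding $\delta$ to the differential of $\mathcal X$ gives an object $\operatorname{Tot}\mathcal X$ of $\mathcal D(\mathrm{Fl}_n)$. For flat $\mathcal X$ and $\mathcal Y$, the cohomology of $\nabla$ is $\operatorname{Ext}^*(\operatorname{Tot}\mathcal X,\operatorname{Tot}\mathcal Y)$.

For example, on $Z_{\mathbf i}$ the extension by zero of the constant sheaf on $Z^\circ_{\mathbf i}$ is resolved by the constant sheaves on the submanifolds $Z_{\mathbf i\setminus J}$. Take Godement resolutions and apply $\pi_{\mathbf i*}$. The result is a flat object $\mathcal C_{\mathbf i}$ with
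$$\operatorname{Tot}\mathcal C_{\mathbf i}\cong L_{\mathbf i},\qquad\overline{\mathcal C}_{\mathbf i}=\Delta_{\mathbf i}.$$

**2.6. Lemma.** *For twisted objects $\mathcal X,\mathcal Y$, the operator $\nabla$ induces a differential on $\bigoplus_p F^p/F^{p+1}$. Its cohomology in filtration $p$ and degree $j$ is $\operatorname{Hom}^{p,j}(\overline{\mathcal X},\overline{\mathcal Y})$, compatibly with composition.*

*Proof.* The first claim holds because $\nabla^2F^p\subset F^{p+3}$. An element of $F^p/F^{p+1}$ is a pair. It consists of a $d_0$-closed map raising the level by $p$, and of a map raising it by $p+1$, taken modulo $d_0$-closed maps.

Send the pair to the cohomology class of its first member. By Lemma 2.2 this is a chain map onto the Hom complex of $\overline{\mathcal X}$ and $\overline{\mathcal Y}$. Its kernel is acyclic, because $d_0$ identifies maps modulo closed maps with exact maps. ∎

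If $\varphi\in F^p$ has degree $j$ and $\nabla\varphi\in F^{p+2}$, we call its class in $\operatorname{Hom}^{p,j}$ its *leading term*.

**2.7. Soergel modules with a differential.** Let $\partial$ be the derivation of $C$ with $\partial x_j=x_j^2$. A *dg module* is a Soergel module $B$ with an operator $D$ of degree 1 such that
$$D^2=0,\qquad D(cb)=\partial(c)b+cD(b).$$
The spaces $\operatorname{Hom}_C^*(B,B')$ with the differential $\varphi\mapsto D\varphi+\varphi D$ form a dg category closed under shifts and cones. Let $\mathcal S$ be its homotopy category. Each $(\Delta_{\mathbf i},D)$ is an object of $\mathcal S$.

A dg module *has leading complex* $(M,d)$ if its underlying module is $M$, and $D$ is the sum of $d$ and of terms that do not raise the level. For two such modules, let $F^q\operatorname{Hom}^j_C$ consist of the maps raising the level by at most $2j-q$. This is again a finite multiplicative filtration, and the differential maps $F^q$ to $F^{q+1}$. The associated graded complex is the Hom complex of the leading complexes.

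**2.8. Lemma.** *Let $\mathcal X,\mathcal Y$ be either two flat twisted objects, or two dg modules with leading complexes.*

(a) *$\dim H^j\operatorname{Hom}(\mathcal X,\mathcal Y)\le\sum_p\dim\operatorname{Hom}^{p,j}(\overline{\mathcal X},\overline{\mathcal Y})$.*

(b) *If $\operatorname{Hom}^{*,1}(\overline{\mathcal X},\overline{\mathcal Y})=0$, then each $\psi\in\operatorname{Hom}^{0,0}(\overline{\mathcal X},\overline{\mathcal Y})$ is the leading term of a closed morphism. The cone of this morphism is an object of the same kind, whose leading complex is the cone of $\psi$.*

(c) *If $\overline{\mathcal X}$ and $\overline{\mathcal Y}$ are both homotopy equivalent to $\Delta_{\mathbf i}$, then $\mathcal X$ and $\mathcal Y$ are homotopy equivalent.*

*Proof.* The differentials of the spectral sequence of $F$ raise $j$ by one. This gives (a) and the lifting in (b). The claim about cones follows from the definitions.

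In (c), use Lemma 2.4(b) to lift an equivalence and its inverse. Both composites have leading term $\mathrm{id}$. The endomorphism spectral sequences consist of the single class $\mathrm{id}$, so both composites are homotopic to the identity. ∎

Write $\bar{\mathbf i}$ for the word $\mathbf i$ read backwards.

**2.9. Theorem (first reduction).** *Let $\Phi:\mathcal S\to\mathcal D(\mathrm{Fl}_n)$ be an exact fully faithful functor such that $\Phi(\Delta_{\mathbf i},D)\cong L_{\bar{\mathbf i}}$ for all reduced words. Then this holds for all words, and*
$$H_c^j(X_{\mathbf i})\cong H^j(K_{\mathbf i},D)\tag5$$
*for all $\mathbf i$ and $j$.*

*Proof.* Let $A_{\mathbf i}$ denote either of the families $\mathcal C_{\mathbf i}$ and $(\Delta_{\mathbf i},D)$. By 2.4(a) and 2.8(c), the isomorphism class of $A_{\mathbf i}$ is invariant under 2- and 3-moves.

By 2.4(d) and 2.8(b), the second arrow in 2.4(c) lifts. By 2.8(c), the cone of the lift is $A_{\mathbf ass\mathbf b}[1]$. Together with 2.4(b) and 2.8(a) this gives
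$$A_{\mathbf ass\mathbf b}\to A_{\mathbf{ab}}[-1]\to A_{\mathbf as\mathbf b}^{\oplus2}\to,\qquad\operatorname{Hom}^*(A_{\mathbf ass\mathbf b},A_{\mathbf as\mathbf b})=0.\tag6$$

These properties determine $A_{\mathbf ass\mathbf b}$ from $A_{\mathbf{ab}}$ and $A_{\mathbf as\mathbf b}$. Indeed, consider two triangles with the same middle term. Suppose their third terms are built from shifts of $A_{\mathbf as\mathbf b}$, and their first terms have no morphisms to these shifts. Then each first arrow factors uniquely through the other, so the first terms are isomorphic.

By Tits' theorem, 2- and 3-moves turn any nonreduced word into a word $\mathbf ass\mathbf b$. The first assertion follows by induction on the length.

Now apply $\Phi$ to morphisms from $\Delta_{\mathbf i}$ to $\Delta_\emptyset=k$. The complex $\operatorname{Hom}_C(\Delta_{\mathbf i},k)$ is dual to $(K_{\mathbf i},D)$. The sheaf $L_\emptyset$ is the skyscraper at $f_0$, so $\operatorname{Ext}^{-j}(L_{\bar{\mathbf i}},L_\emptyset)$ is dual to $H^j_c(X_{\bar{\mathbf i}})$. Finally, reversing galleries identifies $X_{\bar{\mathbf i}}$ with $X_{\mathbf i}$. ∎

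## §3. Reduction to Schubert surfaces

**3.1. Theorem.** *There is an exact equivalence $\Phi:\mathcal S\to\mathcal D(\mathrm{Fl}_n)$ such that $\Phi(\Delta_{\mathbf i},D)\cong L_{\bar{\mathbf i}}$ for every word $\mathbf i$.*

In view of (3) and (5), this implies the Main Theorem. The proof is completed in 3.10.

**3.2. Plan of the proof.** Lemma 2.2 describes morphisms between Soergel sheaves, but not their higher compositions. We therefore pass to the Koszul dual objects, the tilting complexes (3.3). Their morphisms lie on the single line $p=2j$.

For this reason all the missing information is contained in one derivation of $C$ and one element of $C$ of degree 2 (3.5). Both are detected on two-dimensional Schubert varieties, which are tori and Klein bottles. On each of these, four explicit sheaves suffice to find them (3.6–3.8).

**3.3. Proposition.** *To each Soergel module $B$ one can assign a complex $T_B$ with the following properties. The assignment is additive, and shifts of $B$ give shifts of $T_B$ in level and degree.*

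(a) *$\operatorname{Hom}^{p,j}(T_B,T_{B'})=0$ for $p\ne2j$, and $\operatorname{Hom}^{2j,j}(T_B,T_{B'})=\operatorname{Hom}_C^j(B,B')$, compatibly with composition.*

(b) *The terms of $T_{B_w}$ consist of one copy of $B_{w^{-1}}$, not shifted in degree, and of shifts of modules $B_z$ with $z<w^{-1}$.*

(c) *Let $w=st$ have length 2. Suppose we are given exact triangles*
$$\Delta_w(2)\to M'\to\Delta_s(1)\oplus\Delta_t(1)\to,\qquad M'\to M\to\Delta_e\to.$$
*Suppose that for $r=s,t$ the induced maps $\Delta_r(1)\to\Delta_w(2)[1]$ and $\Delta_e\to\Delta_r(1)[1]$ are nonzero. Then $M\cong T_{B_{w^{-1}}}$.*

*Proof.* We use the self-duality theorem [AR2, §5] for $GL_n$, where every prime is good. It is proved for fields with more than two elements, so we first work over $k'=\mathbb F_4$.

Restricted to even objects and written in our normalization, the theorem gives an exact autoequivalence $\kappa$ of the homotopy category of complexes of Soergel modules over $k'$ such that
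$$\operatorname{Hom}^{p,j}(M,M')\cong\operatorname{Hom}^{2j-p,j}(\kappa M,\kappa M'),\qquad\kappa\Delta_w\cong\Delta_{w^{-1}}(l(w)).$$
It takes $B_w$, placed at level 0, to a shift of the indecomposable tilting object supported on $\overline\Omega_{w^{-1}}$. On the cell $\Omega_{w^{-1}}$ this object agrees with $\kappa\Delta_w$. So $T_B=\kappa B$ satisfies (a) and (b) over $k'$.

We now descend to $k$. Indecomposable tilting objects exist over $k$ as well [AR2, §§3–4]. They remain indecomposable over $k'$, since restriction to the top cell shows that their local endomorphism rings have residue field $k$. So there are complexes $T_w$ over $k$ with $T_w\otimes k'\cong\kappa(B_w\otimes k')$. They satisfy (b) and the vanishing in (a). Put
$$C'=\bigoplus_j\operatorname{Hom}^{2j,j}(T_{w_0},T_{w_0}),\qquad B_w'=\bigoplus_j\operatorname{Hom}^{2j,j}(T_{w_0},T_w).$$
These are $k$-forms of $C\otimes k'$ and $B_w\otimes k'$. The morphisms from $T_u$ to $T_v$ are exactly the $C'$-linear maps $B'_u\to B'_v$, because this is true over $k'$.

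The annihilator of $B_s\otimes k'$ in degree 1 is spanned by the $\omega_t$ with $t\ne s$, and it is defined over $k$ in $C'$. Hence $(C')^1$ has a basis $c_s\omega_s$ with nonzero $c_s\in k'$.

For adjacent $s,t$ we have $\omega_t^2=\omega_s\omega_t\ne0$ in $B_{st}$. So $(c_t\omega_t)^2$ and $(c_s\omega_s)(c_t\omega_t)$ both send the generator of $B'_{st}$ to its only nonzero element of degree 2. It follows that $c_s=c_t$.

Thus all $c_s$ equal one scalar $c$, and multiplication by $c^j$ in degree $j$ identifies $C$ with $C'$. This automorphism of $C\otimes k'$ preserves isomorphism classes of graded modules. The Noether–Deuring theorem now gives $B'_w\cong B_w$. Defining $T_B$ by sums and shifts of the $T_w$ proves (a).

By the same theorem it suffices to prove (c) over $k'$. Applying $\kappa^{-1}$ removes the level shifts and replaces $w$ by $w^{-1}$. The inclusion of the subcomplex $\Delta_r[-1]\subset\Delta_{w^{-1}}$ is not null-homotopic, since it is termwise split and both complexes are minimal. By 2.4(d) it spans $\operatorname{Hom}^{1,1}(\Delta_r,\Delta_{w^{-1}})$.

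Hence $\kappa^{-1}M'$ is the cone of the sum of the two inclusions. Cancelling isomorphic terms in this cone leaves the augmentation $B_{w^{-1}}\to k'$. The space $\operatorname{Hom}^{1,1}$ from $\Delta_e$ to this complex is spanned by the identity of $k'$. The only nontrivial extension is therefore $B_{w^{-1}}$. ∎

**3.4. Admissible objects.** Call a twisted object *admissible* if its curvature lies in $F^4$ and its leading complex is identified, up to homotopy, with some $T_B$. For admissible $\mathcal X,\mathcal Y$ put
$$\mathcal N^j(\mathcal X,\mathcal Y)=\{\varphi\in F^{2j}\operatorname{Hom}^j:\nabla\varphi\in F^{2j+2}\},\qquad E^j(\mathcal X,\mathcal Y)=\operatorname{Hom}^{2j,j}(\overline{\mathcal X},\overline{\mathcal Y}).$$
This is a form of Deligne's décalage of a filtration. By Lemma 2.6, the leading term is a multiplicative surjection $\sigma:\mathcal N\to E$. Its kernel in degree $j$ is
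$$F^{2j+1}\operatorname{Hom}^j+\nabla F^{2j-1}\operatorname{Hom}^{j-1}.\tag7$$

**3.5. Lemma.** (a) *Every $T_B$ is the leading complex of an admissible object.*

(b) *The operator $\nabla$ preserves $\mathcal N$ and induces a derivation $\partial'$ of the category $E$. For $\psi\in E(\mathcal X,\mathcal Y)$,*
$$\partial'^2\psi=W_{\mathcal Y}\psi+\psi W_{\mathcal X},\qquad\text{where }W_{\mathcal X}=\sigma(h_{\mathcal X}).$$

(c) *If $\mathcal X,\mathcal Y$ are flat and admissible, then $\sigma$ and the inclusion $\mathcal N(\mathcal X,\mathcal Y)\subset\operatorname{Hom}(\mathcal X,\mathcal Y)$ are quasi-isomorphisms.*

*Proof.* (a) Represent the differential of $T_B$ by a $d_0$-closed map $\delta_1$. Choose $\delta_2$, raising the level by two, with $d_0\delta_2=\delta_1^2$. Then $\delta=\delta_1+\delta_2$ has curvature $h\in F^3$. The leading term of $h$ lies in $\operatorname{Hom}^{3,2}(T_B,T_B)=0$. So $h\equiv\nabla\varepsilon\pmod{F^4}$ for some $\varepsilon\in F^2$. By (4), the curvature of $\delta+\varepsilon$ lies in $F^4$.

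(b) Since curvatures lie in $F^4$, the operator $\nabla^2$ raises the filtration by 4. Hence $\nabla$ preserves both $\mathcal N$ and the subspaces (7). Also $h\in\mathcal N^2$, because $\nabla h=0$. Now apply $\sigma$ to the identities in 2.5.

(c) Filter $\mathcal N$ by $F$, and place $E^j$ in filtration $2j$. The space $\operatorname{gr}^p\mathcal N^j$ is all of $\operatorname{gr}^p\operatorname{Hom}^j$ for $p>2j$, consists of the cocycles for $p=2j$, and vanishes for $p<2j$. The differential of the associated graded complex raises $2j-p$ by one. Thus $\operatorname{gr}\mathcal N$ is the canonical truncation of $\operatorname{gr}\operatorname{Hom}$ at $2j-p\le0$.

By 3.3(a), all the cohomology lies at $2j-p=0$ and equals $E$. So both maps are quasi-isomorphisms on the associated graded complexes, and the filtrations are finite. ∎

Fix an admissible object $\mathcal P$ with leading complex $T_C$. Then $E(\mathcal P,\mathcal P)=C$ carries a derivation $\partial'$ of degree 1 and an element $W=W_{\mathcal P}$ of degree 2.

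If $\overline{\mathcal X}\cong T_B$, then $V(\mathcal X)=E(\mathcal P,\mathcal X)$ is the module $B$. It carries an operator $\partial'$ that satisfies the Leibniz rule over $(C,\partial')$. Moreover, $E(\mathcal X,\mathcal Y)=\operatorname{Hom}_C(V(\mathcal X),V(\mathcal Y))$, and $\partial'$ acts on this space as the commutator with these operators.

**3.6. Half-open squares.** Let $w=st$ have length 2, and let $r_s(\alpha)$ be the rotation by $\alpha$ in the coordinate plane $(s,s+1)$. The map
$$q:[0,\pi]^2\to\overline\Omega_w,\qquad q(\alpha,\beta)=r_s(\alpha)r_t(\beta)f_0,$$
presents $\overline\Omega_w$ as a torus or a Klein bottle. One pair of opposite open sides is glued to $\Omega_s$ and the other to $\Omega_t$. The four corners go to $f_0$.

Choose a corner, and delete the two closed sides that do not contain it. Extend the constant sheaf on the remaining half-open square by zero, and let $Q$ be its direct image under $q$. All stalks of $Q$ on $\overline\Omega_w$ are one-dimensional.

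Along each of $\Omega_s$ and $\Omega_t$, a nonzero germ of $Q$ is nonzero on exactly one side of the cell. These two sides determine the corner. So the four sheaves $Q$ are pairwise nonisomorphic.

**3.7. Lemma.** *Each of the four sheaves $Q$ is isomorphic to $\operatorname{Tot}\mathcal X$ for a flat object $\mathcal X$ with $\overline{\mathcal X}\cong T_{B_{w^{-1}}}$.*

*Proof.* Let $u<v\le w$ with $l(v)=l(u)+1$. Then $\operatorname{Ext}^1(L_u,L_v)=k^2$. The two coordinates record whether a nonzero germ on $\Omega_u$ is nonzero on each of its two sides in $\Omega_v$. By 2.4(d), the filtration $F$ on this space has one-dimensional quotients for $p=0,1$.

The class $(1,1)$ is that of the constant sheaf on $\Omega_u\cup\Omega_v$. It is represented by the inclusion $\mathcal C_u[-1]\subset\mathcal C_v$, so it spans $F^1\operatorname{Ext}^1$. Therefore any representative in $F^0$ of $(1,0)$ or $(0,1)$ has a nonzero leading term. We call these two classes *one-sided*.

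There are exact sequences
$$0\to L_w\to Q'\to L_s\oplus L_t\to0,\qquad0\to Q'\to Q\to L_e\to0.$$
The four resulting classes between cells of adjacent dimensions are one-sided. Representatives of the two classes in the first sequence define a flat object $\mathcal X'$. It is an extension of $\mathcal C_s(1)\oplus\mathcal C_t(1)$ by $\mathcal C_w(2)$, and $\operatorname{Tot}\mathcal X'\cong Q'$.

The socle of the $C$-module $\Delta_w$ lies in degree 2, so $\operatorname{Hom}^{*,1}(\Delta_e,\Delta_w)=0$. Together with 2.4(d) this gives $\operatorname{Hom}^{p,1}(\Delta_e,\overline{\mathcal X'})=0$ for $p\le0$. Hence the class of the second sequence has a representative in $F^1$. It defines a flat extension $\mathcal X$ of $\mathcal C_e$ by $\mathcal X'$, with $\operatorname{Tot}\mathcal X\cong Q$.

The four maps in 3.3(c) are leading terms of one-sided classes, so they are nonzero. Thus $\overline{\mathcal X}\cong T_{B_{w^{-1}}}$. ∎

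**3.8. Proposition.** *One has $W=0$, and $\partial'=\partial$ on $C$.*

*Proof.* Let $B=B_z$ with $l(z)=2$. This is a quotient ring of $C$, and $B^1$ has exactly four elements. Let $\mathcal X$ be flat with $\overline{\mathcal X}\cong T_B$, and put $\chi=\partial'(1)\in V(\mathcal X)^1=B^1$. For $c\in C$,
$$\partial'(c\cdot1)=(\partial'c)\cdot1+c\chi .$$
So $\chi$ determines the operator $\partial'$ on $V(\mathcal X)$. By 3.5(c), it then determines $\operatorname{Tot}\mathcal X$ up to isomorphism. Lemma 3.7 provides four nonisomorphic objects, so every $\chi\in B^1$ occurs.

Given $c\in C^1$, take $\mathcal X$ with $\chi=c\cdot1$. Since $W_{\mathcal X}=0$, Lemma 3.5(b) gives
$$W\cdot1=\partial'^2(1)=(\partial'c+c^2)\cdot1.$$
Thus $W+\partial'c+c^2$ vanishes on every two-dimensional Schubert variety. These varieties span $H_2(\mathrm{Fl}_n)$, so $W+\partial'c+c^2=0$ for all $c\in C^1$. Taking $c=0$ gives $W=0$, and then $\partial'c=c^2$. Finally, $C$ is generated by $C^1$. ∎

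Consequently, $V(\mathcal X)$ is a dg module for every flat admissible $\mathcal X$.

**3.9. Lemma.** *Every dg module $(B,D)$ equals $V(\mathcal X)$ for a flat object $\mathcal X$ with leading complex $T_B$.*

*Proof.* Start with the object $\mathcal X$ given by 3.5(a). By 3.8, the difference between $D$ and $\partial'$ on $B$ is $C$-linear. So it equals $\sigma(\varepsilon)$ for some $\varepsilon\in\mathcal N^1$. Replace $\delta$ by $\delta+\varepsilon$. The object remains admissible by (4), and $\mathcal N$ and $\sigma$ do not change because $\varepsilon\in F^2$. Now $\partial'=D$ on $B$.

Since $D^2=0$ and $W=0$, we get $W_{\mathcal X}=0$. So the leading term of $h\in F^4$ vanishes. If $h\in F^p$ with $p>4$, its leading term vanishes automatically by 3.3(a). In both cases (4) shows that adding to $\delta$ an element of $F^{p-1}$ moves $h$ from $F^p$ into $F^{p+1}$.

After finitely many steps $h=0$. All these corrections lie in $F^3\operatorname{Hom}^1\subset\ker\sigma$, so they do not affect $\partial'$. ∎

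**3.10.** *Proof of Theorem 3.1.* The flat admissible objects, with the complexes $\mathcal N$, form a dg category. By 3.5(c), 3.8 and 3.9, the functor $V$ is a quasi-equivalence from it to the dg category of dg modules. By 3.5(c), the dg functor $\operatorname{Tot}$ induces isomorphisms on the cohomology of Hom complexes. Hence
$$\Phi=\operatorname{Tot}\circ V^{-1}:\mathcal S\to\mathcal D(\mathrm{Fl}_n)$$
is exact and fully faithful.

Let $\mathbf i$ be a reduced word for $w$. We show by induction on $l(w)$ that $A=\Phi(\Delta_{\mathbf i},D)$ is $L_{w^{-1}}$. As a module, $\Delta_{\mathbf i}$ is the sum of $B_w$ and of shifts of modules $B_z$ with $z<w$. By 3.3(b) and 3.9, the object $A$ is supported on $\overline\Omega_{w^{-1}}$ and restricts to $k$ on $\Omega_{w^{-1}}$.

By 2.4(a), 2.8(a) and the induction hypothesis, $\operatorname{Ext}^*(A,L_{z^{-1}})=0$ for all $z<w$. So $A$ has no morphisms to objects supported on the boundary of $\Omega_{w^{-1}}$. By adjunction, its restriction to this boundary is zero. Hence $A\cong L_{w^{-1}}$.

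The $L_w$ generate $\mathcal D(\mathrm{Fl}_n)$, so $\Phi$ is an equivalence. Theorem 2.9 covers the nonreduced words. This proves Theorem 3.1 and the Main Theorem. ∎

## §4. Complex points and the M-property

Let $h^{p,a}$ be the dimension of the cohomology of $(K_{\mathbf i},d)$ in degree $p$ with respect to $\theta$ and degree $a$ with respect to $y$. Filtering by $a$ and using (5), we get
$$\dim H_c^j(X_{\mathbf i})\le\sum_{p+a=j}h^{p,a}.\tag8$$
The next statement is essentially contained in [AR2].

**4.1. Proposition.** *$\dim H^r_c(X_{\mathbf i}(\mathbb C))=\sum_{p+2a=r}h^{p,a}$.*

*Proof.* We may work over $\mathbb F_4$. Let $L^{\mathbb C}_{\mathbf i}$ be the complex analog of $L_{\mathbf i}$. By [AR2, §5], there is an exact functor $\mu$ from complexes of Soergel modules to the derived category of the complex flag manifold such that
$$\mu\Delta_w\cong L_w^{\mathbb C},\qquad\operatorname{Ext}^r(\mu M,\mu M')=\bigoplus_{2j-p=r}\operatorname{Hom}^{p,j}(M,M').$$
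It turns the shift $[-1](-1)$ into $[-2]$. As in 2.9, it suffices to prove that $\mu\Delta_{\mathbf i}\cong L^{\mathbb C}_{\mathbf i}$ for all words. Both sides are invariant under 2- and 3-moves.

In a strict gallery of type $\mathbf ass\mathbf b$, compare the flags before and after the two steps $ss$. The locus where they coincide is a $\mathbb C$-bundle over $Z^\circ_{\mathbf{ab}}(\mathbb C)$. Its complement is a $\mathbb C^*$-bundle over $Z^\circ_{\mathbf as\mathbf b}(\mathbb C)$. Both bases are contractible. So there is a map $L^{\mathbb C}_{\mathbf ass\mathbf b}\to L^{\mathbb C}_{\mathbf{ab}}[-2]$ whose cone is built from shifts of $L^{\mathbb C}_{\mathbf as\mathbf b}$.

The complex versions of the resolutions in 2.5, together with 2.4(b), give $\operatorname{Ext}^*(L^{\mathbb C}_{\mathbf ass\mathbf b},L^{\mathbb C}_{\mathbf as\mathbf b})=0$. The image of the triangle 2.4(c) under $\mu$ has the same properties. The induction of 2.9 now applies. ∎

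The next count uses the forms studied by Lam and Speyer [LS].

**4.2. Lemma.** *Let $m=n(n-1)/2$, and let $\mathbf i$ consist of three reduced words for $w_0$. Then*
$$\sum_{p+a=2m}h^{p,a}\ \ge\ \sum_q\dim\operatorname{gr}^W_{2q}H^q(U^n(\mathbb C);\mathbb Q)\ \ge\ 2^{n-1}\Big(1+\frac{(n-1)(n-2)}4\Big),$$
*where $\operatorname{gr}^W$ refers to Deligne's weight filtration.*

*Proof.* The varieties $Y_{\mathbf i\setminus J}(\mathbb C)$ are projective and paved, so their cohomology is pure and torsion free. Consider the Mayer–Vietoris spectral sequence
$$E_1^{p,2a}=\bigoplus_{|J|=p}H^{2a}(Y_{\mathbf i\setminus J}(\mathbb C);\mathbb Z)\Rightarrow H_c^{p+2a}(X_{\mathbf i}(\mathbb C);\mathbb Z).$$
Modulo 2 its first page is $(K_{\mathbf i},d)$. Indeed, the equivalence in 2.1, applied to morphisms into the skyscraper at $f_0$, gives $H^*(Y_{\mathbf i\setminus J}(\mathbb C))=k\otimes_CB_{\mathbf i\setminus J}$.

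Over $\mathbb Q$, purity gives $E_2^{p,2a}=\operatorname{gr}^W_{2a}H_c^{p+2a}$. The dimension of this space is at most $h^{p,a}$, by universal coefficients. The first inequality follows by Poincaré duality on $X_{\mathbf i}(\mathbb C)=U^n(\mathbb C)\times\mathbb C^m$.

The smooth variety $U^n(\mathbb C)$ has a cluster structure with $r=n-1$ frozen variables and an exchange matrix of full rank. Its cluster tori cover it up to codimension 2 [Z, BFZ]. Let $\mathbb T$ be one of them. Since $H^q(\mathbb T)$ has weight $2q$, it suffices to bound from below the dimension of the image of $H^*(U^n(\mathbb C);\mathbb C)$ in the exterior algebra $H^*(\mathbb T;\mathbb C)$.

This image contains the $r$-dimensional space $A$ spanned by the logarithmic differentials of the frozen variables. It also contains the closed logarithmic 2-form $\gamma$ whose coefficients are given by the exchange matrix. Indeed, $\gamma$ is regular on all cluster tori [GSV], and hence on $U^n(\mathbb C)$.

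Let $2g$ be the rank of $\gamma$ modulo $A$, and put $c=m-r-2g$. Since the exchange matrix has full rank, there is a basis $\alpha_i,\beta_i,\xi_j,\eta_1,\dots,\eta_r$ of $H^1(\mathbb T)$, with the $\eta_j$ spanning $A$, such that
$$\gamma\equiv\gamma_0=\sum_{i\le g}\alpha_i\beta_i+\sum_{j\le c}\xi_j\eta_j\pmod{\Lambda^2A}.$$
For $J\subset\{1,\dots,r\}$ and $0\le e\le g+c-|J\cap\{1,\dots,c\}|$, the products $\eta_J\gamma_0^e$ are nonzero and lie in the image.

These products are independent. Indeed, give $\eta_j$ and $\xi_j$ opposite multidegrees, equal to plus and minus the $j$th basis vector of $\mathbb Z^r$. Then the multidegree determines $J$, and the degree determines $e$. The number of products is $2^r(g+1+c/2)=2^r(1+(m-r)/2)$, as required. ∎

**4.3.** *Proof of the Corollary.* By (3), (5) and 4.1, the total dimension of $H_c^*$ for the complex points exceeds that for the real points by
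$$2(\operatorname{rank}D-\operatorname{rank}d).$$
This proves the first assertion.

If $U^n$ has the M-property, then (8) is an equality for every $j$. For $j=2m$ its left side is $\sharp_n$. So Lemma 4.2 gives
$$\sharp_n\ge2^{n-1}\Big(1+\frac{(n-1)(n-2)}4\Big).$$
For $n=5$ this reads $52\ge64$. For $n\ge6$ the right side is at least $6\cdot2^{n-1}$, whereas $\sharp_n=3\cdot2^{n-1}$. Both cases are impossible. ∎

## §5. Final remarks

**5.1.** For $n=2,3,4$ the lower bound in Lemma 4.2 equals $2,6,20$, which are exactly the exceptional values of $\sharp_n$. For $n=5$ the failure of the M-property can be confirmed without §3. The 52 real components are contractible by [AS], while the rational Betti numbers of $U^5(\mathbb C)$ add up to at least 64.

**5.2.** The complex $(K_{\mathbf i},d)$ is also the first page of the Mayer–Vietoris spectral sequence of the real varieties $Y_{\mathbf i\setminus J}$; compare the weight spectral sequence of [MP]. On their cohomology $\partial$ is the Steenrod square $Sq^1$. The higher differentials of that sequence raise the degree in $\theta$, whereas $\partial$ preserves it. The two descriptions are related through Koszul duality, and (5) is not obtained by identifying these differentials term by term.

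**5.3. Other coefficients and other groups.** We have not determined the cup products, the integral homology or the homotopy types of the intersections. Already Lemma 2.2 depends on the coefficients having characteristic 2.

The restriction to type A comes from [AR1, AR2], since 2 is a bad prime in all other types. However, galleries make sense for every split real reductive group $G$. Let $Y^\vee_{\mathbf i}$ be the variety of real closed galleries for the split Langlands dual group. The proof above suggests the following extension.

**Conjecture.** *For every $G$ and every word $\mathbf i$, the space $H_c^*(X_{\mathbf i};\mathbb F_2)$ is the cohomology of*
$$\bigoplus_JH^*(Y^\vee_{\mathbf i\setminus J};\mathbb F_2)[-|J|]$$
*with respect to the sum of the restriction maps and $Sq^1$.*
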